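# LEARNING MIXTURES OF SEPARATED GAUSSIANS BY A RATIO TEST

Claude

*Autonomous unpublished manuscript*

Arora and Kannan [*Ann. Appl. Probab.* **15** (2005) 69–92] proved that a sample from a mixture of separated Gaussians of arbitrary shape can be split exactly into its components in polynomial time. We give a short and elementary proof of their theorem.

The algorithm takes the closest pair of sample points, sorts the other points by how much their squared distance from one end of the pair exceeds the minimum, and cuts the list where this excess jumps by a fixed factor. It estimates no parameter of the mixture. The analysis uses a chi-square tail bound and Lagrange interpolation on a circle. It also gives a sample size independent of the dimension and a weaker separation requirement, and it needs no knowledge of the mixing weights or of the number of components.

**1. Introduction.** Suppose that points in $\Re^n$ are drawn from a mixture of $k$ unknown Gaussians. When can an efficient algorithm tell which points came from the same component? Dasgupta [3] and Dasgupta and Schulman [4] gave answers for well-separated components that are spherical or nearly so. Arora and Kannan [2] removed all restrictions on shape. Their separation condition even allows two components to share a center, provided the radii differ enough.

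Their algorithm grows a ball around a sample point until the ball holds one whole component. The difficulty is knowing when to stop. An empty annulus follows the component, but its width is on the scale of the component's largest standard deviation, which is unknown. There are also narrower empty annuli inside the component. In [2] the scale is learned in two stages, by eigenvalue computations on biased subsets of the sample. The analysis uses an isoperimetric inequality of Kannan and Li [11], uniform convergence over half-spaces and annuli, and concentration of the sample covariance matrix.

We show that the scale need not be learned. If squared distances are measured from their minimum, then the end of the component appears as a jump by a large constant *factor*. Apart from the first few points, such a jump is unlikely inside a single Gaussian, whatever its shape. Section 2 states the result, and Section 3 proves it from first principles.

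**2. Definitions and overview.** The mixture is $w_1F_1+\cdots+w_kF_k$, where $F_i$ is a Gaussian in $\Re^n$ with center $p_i$ and a positive definite covariance matrix, and $w_i\ge w_{\min}>0$. Let $\sigma_i^2$ be the largest eigenvalue of that matrix ($\sigma_i$ is called $\sigma_{i,\max}$ in [2]). The *radius* $R_i$ is the median of $|x-p_i|$ under $F_i$. Logarithms are natural.

2.1. *Classification problem.* Let $S$ consist of $s$ independent samples from the mixture, and let $S_i$ be the set of those drawn from $F_i$. The next two definitions are from [2].

DEFINITION 1. The *classification problem* is to recover from $S$ the exact partition $\{S_1,\dots,S_k\}$, with probability at least $1-\delta$.

DEFINITION 2. The mixture is *$t$-separated* if, for all $i\ne j$,

$$|p_i-p_j|^2+|R_i^2-R_j^2|\ \ge\ 500t(R_i+R_j)(\sigma_i+\sigma_j)+100t^2(\sigma_i^2+\sigma_j^2).\tag{1}$$

2.2. *Results.* The main theorem of [2] is the following.

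THEOREM 1 (Arora and Kannan). *Given $k$ and $w_{\min}$, the classification problem for $t$-separated Gaussians of arbitrary shape can be solved in polynomial time, with*

$$s=O\left(\frac{n^2k^2\log(kn^2)}{\delta^2w_{\min}^6}\right)\qquad\text{and}\qquad t=O\left(\frac{\log s}{\delta}\right).$$

We prove it in a stronger form.

THEOREM 2. *There are an absolute constant $C$ and a deterministic algorithm, whose only input is $S$, with the following property. If $s\ge16/w_{\min}^2$ and the mixture is $t$-separated with $t\ge C\sqrt{\log s}$, then the algorithm outputs $\{S_1,\dots,S_k\}$ with probability at least $1-7000/s$. It uses $O(s^2(n+\log s))$ arithmetic operations and comparisons.*

Theorem 1 follows, since every $s\ge\max(16/w_{\min}^2,\ 7000/\delta)$ suffices and $\sqrt{\log s}\le(\log s)/\delta$. The self-contained proof gives a very large $C$. Remark 1 lowers it to $225$ by quoting a sharp form of one lemma.

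2.3. *Comparison with other results.* The closest work is [2] itself. We take from it the plan of removing one ball at a time, the need to exclude spurious gaps, and the use of the closest pair, which appears there in the spherical case.

We know of no later proof of Theorem 1 in its full generality. The spectral algorithms [1, 12, 16] need the centers to be apart, so they do not cover concentric components. The algorithms of [5, 14] handle far more general mixtures, but are polynomial only for fixed $k$. Diakonikolas, Kane, Lee and Pittas [6] show, in the setting of bounded covariance, that unknown weights can make the clustering ambiguous unless large subclusters are excluded. Lemma 7 below excludes them for our purposes.

The analytic tools have known sources. Lemma 3 is a standard chi-square calculation (compare [13]). Lemma 6 is a special case, with a worse constant, of an inequality that Nazarov, Sodin and Volberg [15] proved by localization. Our direct proof of it combines three familiar ideas. Fernique [7] rotated a pair of independent Gaussians to square a tail probability. Kane [9, 10] averaged over all such rotations to study polynomials. Lagrange interpolation is the usual route to a crude Remez inequality (see [15], Section 2). What we believe to be new is the stopping rule and the observation that this inequality justifies it.

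**3. Algorithm for classification problem.** Throughout this section,

$$\kappa=2\cdot10^6,\qquad K=\kappa^3,\qquad C=9K.$$

Section 3.1 gives the idea. Sections 3.2 and 3.3 supply the estimates that produce a jump at the end of a component, and Section 3.4 rules out jumps inside one. Section 3.5 states the algorithm and proves Theorem 2.

3.1. *Algorithm overview.* Let $x,x'$ be the closest pair of sample points. They will turn out to lie in the same $S_i$. Consider the *excess*

$$q(y)=|x-y|^2-|x-x'|^2.\tag{2}$$

For $y\in S_i$, the distance $|x-y|$ exceeds $|x-x'|$ by $O(\sigma_i\sqrt{\log s})$. For any other sample point it does so by $\Omega(t\sigma_i)$. So the sorted values of $q$ jump by a large factor where $S_i$ ends, and $\sigma_i$ cancels from the ratio.

To show that there is no earlier jump, we use only that $q$ is a quadratic polynomial. Multiplying a threshold by $K$ then reduces the probability that $|q|$ exceeds it to at most its eighth power. This makes it unlikely that all the remaining points of $S_i$ lie beyond $K$ times the current value.

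3.2. *Separation condition and its meaning.* For all $i,j$, equal or not, put

$$D_{ij}=\bigl(R_i^2+R_j^2+|p_i-p_j|^2\bigr)^{1/2}.$$

This will be the typical distance between a sample from $F_i$ and one from $F_j$. For $i\ne j$, write $r=\min(D_{ii},D_{jj})=\sqrt2\min(R_i,R_j)$ and $\tau=\sigma_i+\sigma_j$. The left side of (1) is exactly $D_{ij}^2-r^2$. Since $R_i+R_j\ge\sqrt2\,r$ and $\sigma_i^2+\sigma_j^2\ge\tau^2/2$, condition (1) gives

$$D_{ij}^2-r^2\ge700\,t\,r\tau+50\,t^2\tau^2,\qquad\text{and hence}\qquad D_{ij}\ge r+7t\tau.\tag{3}$$

3.3. *Concentration results.* One estimate covers distances both within and between components.

LEMMA 3. *Let $Y$ be a Gaussian vector with arbitrary mean and with variance at most $\sigma^2$ in every direction. Let $\rho^2=E|Y|^2$. Then for every $u>0$,*

$$\mathrm{Prob}\bigl(\bigl||Y|-\rho\bigr|\ge u\sigma\bigr)\le2e^{-u^2/16}.$$

PROOF. Rotate so that the coordinates of $Y$ are independent. Let $X$ be one coordinate, with mean $a$ and variance $b^2\le\sigma^2$. Let $|\lambda|\le1/(4\sigma^2)$ and put $z=2\lambda b^2$. Then $|z|\le1/2$, so $-\log(1-z)\le z+z^2$, and

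$$\log Ee^{\lambda X^2}=-\tfrac12\log(1-z)+\frac{\lambda a^2}{1-z}\le(\lambda+4\lambda^2\sigma^2)(a^2+b^2).$$

Summing over the coordinates gives $Ee^{\lambda(|Y|^2-\rho^2)}\le e^{4\lambda^2\sigma^2\rho^2}$.

Let $L=\max(\rho,u\sigma)$. On the event in the lemma, $|Y|+\rho\ge L$, so $\bigl||Y|^2-\rho^2\bigr|\ge u\sigma L$. Markov's inequality with $\lambda=\pm u/(8\sigma L)$ bounds each of the two tails by $e^{u^2/16-u^2/8}$. □

COROLLARY 4. *Let $x$ and $y$ be independent samples from $F_i$ and $F_j$, where possibly $i=j$. With probability at least $1-2e^{-u^2/16}$,*

$$\bigl||x-y|-D_{ij}\bigr|\le(u+5)(\sigma_i+\sigma_j).$$

PROOF. Let $\rho_i^2=E|x-p_i|^2$ and $\rho_j^2=E|y-p_j|^2$. By Lemma 3 for $Y=x-y$, with the stated probability $|x-y|$ is within $u(\sigma_i+\sigma_j)$ of

$$\rho=(\rho_i^2+\rho_j^2+|p_i-p_j|^2)^{1/2}.$$

Since $2e^{-25/16}<1/2$, Lemma 3 for $Y=x-p_i$ shows that the median $R_i$ is within $5\sigma_i$ of $\rho_i$, and likewise for $j$. The triangle inequality in $\Re^3$ now gives $|\rho-D_{ij}|\le5(\sigma_i+\sigma_j)$. □

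3.4. *Absence of spurious jumps.* We start on the circle $\Re/2\pi\mathbb Z$, with its uniform probability measure $\mu$.

LEMMA 5. *Every trigonometric polynomial $f$ of degree at most $2$ satisfies*

$$\mu\{\theta:|f(\theta)|>\kappa\}\ \le\ \mu\{\theta:|f(\theta)|>1\text{ and }|f(\theta+\pi/2)|>1\}.$$

PROOF. We may assume that $|f|>\kappa$ somewhere. Then $\{|f|<\kappa\}$ is a disjoint union of open arcs, with $|f|=\kappa$ at their endpoints. We claim that $A=\{|f|\le1\}$ fills at most half of each arc.

Suppose that $A$ fills more than half of such an arc, of length $\ell$. Choose five points of $A$ in this arc, one after another, at mutual circular distances at least $\ell/16$. This is possible because four points exclude a total length of at most $\ell/2$.

Identify $\theta$ with $\zeta=e^{\mathrm i\theta}$, so that $\zeta^2f$ is a polynomial of degree at most $4$ in $\zeta$. In the complex plane, the five points are at least $\ell/(8\pi)$ apart, and each is within $\ell$ of either endpoint of the arc. Lagrange interpolation at these points therefore bounds $|f|$ at an endpoint by $5(8\pi)^4<\kappa$. This contradiction proves the claim.

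Hence $2\mu(A)\le\mu\{|f|<\kappa\}$. The right side in the lemma is at least $1-2\mu(A)$, and so at least $\mu\{|f|\ge\kappa\}$. □

LEMMA 6. *Let $y$ have a Gaussian distribution $F$ in $\Re^n$, let $q$ be a polynomial of degree at most $2$, and put $G(\lambda)=\mathrm{Prob}(|q(y)|>\lambda)$. Then for every $\lambda>0$,*

$$G(K\lambda)\le G(\lambda)^8.\tag{4}$$

PROOF. Let $p$ be the center of $F$, let $g,g'$ be independent copies of $y-p$, and set

$$y_\theta=p+g\cos\theta+g'\sin\theta.$$

For each fixed $\theta$, the points $y_\theta$ and $y_{\theta+\pi/2}$ are independent samples from $F$. For fixed $g,g'$, the function $f(\theta)=q(y_\theta)/\lambda$ is a trigonometric polynomial of degree at most $2$. Apply Lemma 5 to $f$ and take expectations over $g,g'$. This gives $G(\kappa\lambda)\le G(\lambda)^2$, and three applications give (4). □

LEMMA 7. *Let $q$ be a nonconstant polynomial of degree at most $2$. Let $Z_1\le\cdots\le Z_N$ be the sorted values of $|q|$ at $N$ independent samples from a nondegenerate Gaussian. Then for $1\le m<N$,*

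$$\mathrm{Prob}(Z_{m+1}>KZ_m)\le\frac{8!}{(m+2)^7}.$$

PROOF. Let $G$ be as in Lemma 6 and put $h=N-m\ge1$. The distribution of $|q|$ has no atoms. So, given $Z_m=\lambda$, the $h$ larger values are distributed as independent copies of $|q|$ conditioned to exceed $\lambda$. By (4), they all exceed $K\lambda$ with probability

$$\bigl(G(K\lambda)/G(\lambda)\bigr)^h\le G(\lambda)^{7h}.$$

Now $G(Z_m)$ is the $m$th largest of $N$ independent uniform variables on $[0,1]$, so it has the $\mathrm{Beta}(h+1,m)$ distribution. The probability in the lemma is therefore at most

$$E\bigl[G(Z_m)^{7h}\bigr]=\prod_{l=1}^m\frac{h+l}{8h+l}\le\prod_{l=1}^m\frac{1+l}{8+l}=\frac{8!}{(m+2)(m+3)\cdots(m+8)}.\qquad\square$$

3.5. *The algorithm and its correctness.*

THE ALGORITHM. Start with $T=S$, and repeat the following steps while $T$ has at least two points.

1. Find a closest pair $x,x'$ in $T$, and define $q$ by (2).
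2. List the other points of $T$ as $y_1,\dots,y_M$, so that $q(y_1)\le\cdots\le q(y_M)$.
3. Let $m$ be the least integer with $\sqrt s\le m<M$ and $q(y_{m+1})>Kq(y_m)$. If there is none, let $m=M$.
4. Output $\{x,x',y_1,\dots,y_m\}$ as a cluster and delete it from $T$.

All squared distances can be computed and sorted once, in $O(s^2(n+\log s))$ operations. One pass through the sorted list supplies the successive closest pairs. The rest of a round costs $O(s\log s)$, and there are at most $s/2$ rounds. This gives the running time in Theorem 2.

For correctness we may assume $s>7000$, since the theorem is vacuous otherwise. Put $v=9\sqrt{\log s}$, so that $t\ge Kv$ and $v\ge7\sqrt{\log s}+5$. We need three events.

The first is that

$$|S_i|\ge\sqrt s+2\qquad\text{for all }i.\tag{5}$$

The binomial variable $|S_i|$ has mean $w_is\ge4\sqrt s$. By Chernoff's bound, it falls below half its mean with probability at most $e^{-w_is/8}\le e^{-\sqrt s/2}$. As $k\le1/w_{\min}\le\sqrt s$, (5) fails with probability at most $\sqrt s\,e^{-\sqrt s/2}\le1/s$.

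For the other two events, condition on which component each sample comes from. The second event is that

$$\bigl||y-z|-D_{ij}\bigr|\le v(\sigma_i+\sigma_j)\qquad\text{for all }i,j\text{ and all distinct }y\in S_i,\ z\in S_j.\tag{6}$$

By Corollary 4 with $u=7\sqrt{\log s}$, it fails with probability at most $\binom s2\cdot2s^{-3}\le1/s$.

For the third, consider every ordered pair $x,x'$ of distinct points lying in the same $S_i$. Define $q$ by (2), and let $Z_1\le Z_2\le\cdots$ be the values of $|q|$ on $S_i\setminus\{x,x'\}$. The event is that, for all such pairs,

$$Z_{m+1}\le KZ_m\qquad\text{whenever }\sqrt s\le m<|S_i|-2.\tag{7}$$

Fix the indices of $x,x'$ in the sample and condition on these two points. Then $q$ is a fixed polynomial, and the other points of $S_i$ are independent samples from $F_i$. By Lemma 7 and a union bound over the pairs and over $m$, (7) fails with probability at most

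$$s^2\sum_{m\ge\sqrt s}\frac{8!}{(m+2)^7}\le8!\,s^2\int_{\sqrt s}^\infty\frac{du}{u^7}=\frac{6720}s.$$

So (5)–(7) hold together with probability at least $1-7000/s$. Theorem 2 now follows by induction from the next lemma, which is deterministic.

LEMMA 8. *Assume (5)–(7). If $T$ is a nonempty union of some of the sets $S_j$, then steps 1–4 output exactly one of those sets.*

PROOF. Let $d=|x-x'|$ be the least distance in $T$. Take any two different sets $S_i,S_j\subseteq T$, and let $r,\tau$ be as in (3). Each of the two sets contains a pair of points, so (6) gives $d\le r+2v\tau$. Hence, by (6), (3) and $t\ge Kv$, all $y\in S_i$ and $z\in S_j$ satisfy

$$|y-z|\ \ge\ D_{ij}-v\tau\ \ge\ d+(7t-3v)\tau\ >\ d+4Kv\sigma_i.\tag{8}$$

In particular, $x$ and $x'$ belong to the same set, say $S_i$.

Let $y\in S_i\setminus\{x,x'\}$. By (6), both $|x-y|$ and $d$ are within $2v\sigma_i$ of $D_{ii}$, so

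$$0\le|x-y|-d\le4v\sigma_i.$$

For $z\in T\setminus S_i$, (8) therefore gives $|x-z|-d>K(|x-y|-d)$. Multiplying by the inequality $|x-z|+d>|x-y|+d$, we get

$$q(z)>Kq(y).\tag{9}$$

Thus the list in step 2 begins with the $N=|S_i|-2$ points of $S_i\setminus\{x,x'\}$, and $N\ge\sqrt s$ by (5). Since $q\ge0$ at these points, (7) shows that step 3 does not choose any $m<N$. It does choose $m=N$, either by (9) or because the list ends there. The output is $S_i$. □

REMARK 1 (Constants). The proof above is complete, but its constants can be much improved. For a log-concave probability measure and a quadratic polynomial $q$, the sharp form of Lemma 6 is

$$\mathrm{Prob}\bigl(|q|\ge(2a^2-1)\lambda\bigr)\le\mathrm{Prob}(|q|\ge\lambda)^{(a+1)/2}\qquad(a>1,\ \lambda>0);$$

see [15], Section 2, and [8], Corollary 4. Taking $a=15$ gives (4) with $K=449$.

With this $K$, the condition $t\ge25v$ is enough. The first two inequalities in (8) still place $x,x'$ in one $S_i$. For $y\in S_i\setminus\{x,x'\}$ and $z\in S_j\subseteq T$ with $j\neq i$, the first part of (3) gives

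$$\begin{aligned}
q(y)&\le(d+4v\tau)^2-d^2\le8v\,r\tau+32v^2\tau^2,\\
q(z)&\ge(D_{ij}-v\tau)^2-(r+2v\tau)^2\\
&\ge\tfrac12(D_{ij}^2-r^2)-6v\,r\tau-5v^2\tau^2\\
&\ge(350t-6v)\,r\tau+(25t^2-5v^2)\tau^2.
\end{aligned}$$

In the middle inequality for $q(z)$, the two sides differ by at least $\frac12(D_{ij}-r-2v\tau)^2$. These bounds imply (9). So Theorem 2 holds with $C=225$. In particular, it covers the numerical choices of $s$ and of $t=100(\log s)/\delta$ made in Section 3.5 of [2].

**4. Conclusions.** Under the separation condition of Arora and Kannan, pairwise distances and one fixed ratio suffice for exact classification. The dimension enters only in the cost of computing the distances.

The order $\sqrt{\log s}$ in Theorem 2 cannot be lowered. For $t\ge1$, an equal mixture of two unit-variance Gaussians on the line, with centers $40t$ apart, is $t$-separated. Even an algorithm that knows the mixture finds the partition with probability at most $2(1-\Phi(-20t))^s$, where $\Phi$ is the standard normal distribution function. For $t=\sqrt{\log s}/20$ this tends to $0$ as $s\to\infty$.

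We have not tried to optimize the dependence on $w_{\min}$, which comes from the convenient cutoff $\sqrt s$ in step 3. It would also be useful to know how small $K$ can be. The proof treats $q$ as an arbitrary quadratic polynomial, and a much smaller ratio may suffice for squared distances.
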